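\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Excited states and mass spectrum in the scalar model of the glueball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear eigenvalue problem of Dzhunushaliev's scalar glueball model is treated analytically. For every $n\ge0$ a spherically symmetric solution with $n$ nodes is shown to exist if and only if $\sqrt{\lambda_1\lambda_2}<\omega<1$, where $\omega=\lambda_2\mu^2/m^2$. For arbitrary positive central values of the fields, eigenvalues $m,\mu$ exist if and only if $\lambda_1\lambda_2<1$. The mass of every such solution is proportional to $(n+1)^3\sqrt{1-\omega}\,/(\omega-\sqrt{\lambda_1\lambda_2})^2$, up to factors bounded uniformly in $n$ and $\omega$. The exact asymptotics of the masses as $\omega\to1$ is derived.
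\end{abstract}

\section{Introduction}

In the model of Ref.~\cite{D03} the Green's functions of the SU(3) gauge field are approximated by two interacting scalar fields, and a glueball is a bubble of these fields. The main result of that paper is one nodeless solution, found by numerical iteration for one choice of the couplings $\lambda_{1,2}$ and of the central values. Excited states and the mass spectrum were left as open problems.

Further numerical solutions were given in Refs.~\cite{D10,DFM,DF16}. In Ref.~\cite{D10} it was concluded that for given parameters there is only one regular solution, and Ref.~\cite{DF16} lists existence for other couplings among the open problems. On the rigorous side, the general theorem of Brezis and Lieb \cite{BL} supplies one least-action solution when the asymptotic vacuum is a false one. It says nothing about nodes or prescribed central values. For a \emph{single} scalar field much more is known: solutions with any number of nodes exist \cite{JK,MTW}, and for the cubic equation they are unique \cite{Cof,Tang}. Cubic growth of the mass with the number of nodes has been found for one-field Q-balls, numerically and in the thin-wall approximation \cite{MS,AHRV}. We know of no proofs of corresponding statements for the two-field equations.

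Here we obtain: (a) the exact set of parameters for which a bubble exists; (b) an infinite tower of excited states at every point of this set, and also for all prescribed central values; (c) matching upper and lower bounds for the masses of all these states. We use Coleman's mechanical analogy \cite{Col}, identities of Derrick--Pohozaev type \cite{Der} and degree theory \cite{LS}. The main new ingredient is Lemma~\ref{shape}, which bounds the number of oscillations of both fields by the number of nodes of one of them.

\section{The two-field equations}

The equations of Ref.~\cite{D03} are
\begin{equation}\label{phys}
\phi''+\frac2r\phi'=\phi\left[f^2+\lambda_1(\phi^2-m^2)\right],\qquad
f''+\frac2rf'=f\left[\phi^2+\lambda_2(f^2-\mu^2)\right],
\end{equation}
with $\lambda_1,\lambda_2,m,\mu>0$. All solutions below are regular: $\phi'(0)=f'(0)=0$. We put
\[
x=mr,\quad U=(u,v)=\frac{(\phi,f)}m,\quad a=\lambda_1,\quad b=\lambda_2,\quad \omega=\frac{\lambda_2\mu^2}{m^2},\quad \eps=1-\omega,
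\]
and $s=1-u^2$, $\sigma=v^2$, $U_\infty=(1,0)$, $\Delta=\partial_x^2+(2/x)\partial_x$. Then
\begin{equation}\label{sys}
\Delta u=uF,\quad \Delta v=vG,\qquad F=\sigma-as,\quad G=\eps-s+b\sigma .
\end{equation}
Both $F$ and $G$ increase with $u^2$ and with $v^2$. The system reads $\Delta U=\nabla V$, where $V$ can be written in three ways:
\begin{align}
4V&=as^2+b\sigma^2-2\omega s\sigma+2\eps u^2\sigma,\label{V1}\\
4V&=-sF+\sigma G+\eps\sigma,\label{V2}\\
4aV&=F^2-(1-ab)\sigma^2+2a\eps\sigma.\label{V3}
\end{align}
We also have
\begin{equation}\label{FG}
F-aG=(1-ab)\sigma-a\eps .
\end{equation}
For $ab<1$ the critical points of $V$ are:
\begin{itemize}
\item $(\pm1,0)$, where $V=0$, and $(0,0)$, where $V=a/4$;
\item $P_\pm=(0,\pm\sqrt{\omega/b})$, where $V=-p$ with $p=(\omega^2-ab)/(4b)$;
\item possibly points with $uv\ne0$. There $F=G=0$, so $\eps>0$ by \eqref{FG} and $V>0$ by \eqref{V2}.
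\end{itemize}
Hence $\min V=\min(0,-p)$.

The mechanical energy $E=\frac12|U'|^2-V(U)$ obeys
\begin{equation}\label{E}
E'=-\frac2x|U'|^2,\qquad (x^3E)'=-x^2\left(\tfrac12|U'|^2+3V\right).
\end{equation}
Solutions are analytic, so $E$ decreases strictly unless $U$ is constant. If $v\not\equiv0$, its zeros are simple.

We call a solution on $[0,\infty)$ \emph{admissible} if $0\le u\le1$, $b\sigma\le\omega$ and $E\ge0$. The letters $c,C$ denote positive constants depending only on $a,b$ (and on an upper bound for $\omega$, as long as $\omega\le1$ is not known). For an admissible solution, $E\le E(0)$ and \eqref{sys} give $|U'|+|U''|\le C$.

\section{Glueball as a bubble with $n$ nodes}

An \emph{$n$-bubble} is a solution of \eqref{phys} such that $\phi>0$, $f(0)>0$, $f$ has exactly $n$ zeros, and $(\phi,f)\to(m,0)$ as $r\to\infty$. The solution of Ref.~\cite{D03} corresponds to $n=0$.

\begin{theorem}\label{T1}
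Let $\lambda_1,\lambda_2>0$ and let $n\ge0$ be an integer.
\begin{enumerate}
\item[(a)] For given $m,\mu>0$ an $n$-bubble exists if and only if
\begin{equation}\label{win}
\sqrt{\lambda_1\lambda_2}<\omega=\frac{\lambda_2\mu^2}{m^2}<1 .
\end{equation}
\item[(b)] For given $\phi(0),f(0)>0$ there are eigenvalues $m,\mu$ and an $n$-bubble with these central values if and only if $\lambda_1\lambda_2<1$.
\end{enumerate}
Every bubble approaches $(m,0)$ exponentially and has finite energy.
\end{theorem}

The behaviour at infinity is controlled by the next lemma (for the proof, see Appendix~\ref{appA}).

\begin{lemma}\label{inf}
Let $ab<1$ and let $U$ be admissible.
\begin{enumerate}
\item[(i)] There is a critical point $P$ with $V(P)=-E(\infty)$, and a sequence of intervals, with lengths and positions tending to infinity, on which $U\to P$ uniformly.
\item[(ii)] There is $c_0=c_0(a,b)>0$ with the following property. If \eqref{win} holds, $x_0\ge\eps^{-1/2}$ and $E(x_0)\le c_0\eps^2p$, then $E(x)\le CE(x_0)(x_0/x)^4$ for $x\ge x_0$.
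\item[(iii)] If $u(0),v(0)>0$ and $v$ has finitely many zeros, then \eqref{win} holds, $U$ is a bubble, and $U-U_\infty$ and $U'$ decay exponentially.
\end{enumerate}
\end{lemma}

\begin{proof}[Necessity in Theorem~\ref{T1}]
Let $U$ be a bubble. At a maximum of $u$ we have $F\le0$, and at a maximum of $|v|$ we have $G\le0$. Hence $u\le1$ and $b\sigma\le\omega$. Since $\Delta(1-u)\le au(1+u)(1-u)$ and $v\not\equiv0$, the strong maximum principle gives $u<1$. As $U$ converges and $U''$ is bounded, $U'\to0$. So $E(\infty)=0$ and $E>0$. In particular $U$ is admissible and $V(U(0))<0$.

If $\omega>1$, the equation $(xv)''=G\,xv$ with $G\to\eps<0$ gives infinitely many zeros. Thus $\omega\le1$. If $\omega^2\le ab$, then \eqref{V1} gives $V\ge0$ for $u\le 1$, which is false at $U(0)$. Therefore $ab<\omega^2\le1$. Lemma~\ref{inf}(iii) now gives \eqref{win} and the exponential decay.
\end{proof}

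From now on $ab<1$.

\begin{lemma}\label{shape}
Let $U$ be an $n$-bubble. Then $G<0$ at every critical point of $v$ and at every local minimum of $u$. The half-line is a union of at most $3(2n+1)$ intervals on each of which both $u$ and $v$ are monotone. Consequently
\begin{equation}\label{Eb}
E(x)\le C(n+1)/x .
\end{equation}
\end{lemma}

\begin{proof}
Put $J_u=x^2u'$ and $J_v=x^2v'$. Then
\[
F'=\frac{2auJ_u+2vJ_v}{x^2},\quad G'=\frac{2uJ_u+2bvJ_v}{x^2},\quad J_u'=x^2uF,\quad J_v'=x^2vG .
\]
Where $v>0$ this is a linear system with nonnegative coefficients. Such a system preserves nonnegativity, also in the presence of nonnegative sources. (At $x=0$ it is read as a Volterra equation.) The same is true for $(F,G,-J_u,-J_v)$ in the direction of decreasing $x$. We change the sign of $v$ when necessary.

\emph{Step 1. There is no point with $v>0$, $F\ge0$, $G\ge0$ and $u'v'=0$.} If $u',v'\ge0$ at such a point, $v$ is nondecreasing from there on, contrary to $v\to0$. Otherwise $J_u,J_v\le0$ and one of them is negative. Going backward, $F$ and $G$ stay nonnegative, so this quantity is still negative at $x=0$, which is impossible.

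At a local minimum of $u$ we have $F\ge0$, hence $v\neq0$, and Step 1 gives $G<0$.

\emph{Step 2.} Suppose that $v'(x_0)=0$, $v(x_0)>0$ and $G(x_0)\ge0$. By Step 1, $F(x_0)<0$. So $V(U(x_0))>0$ by \eqref{V2}, and $E>0$ forces $u'(x_0)\ne0$.

Move from $x_0$ in the direction in which $u$ grows, up to the first zero $x_1$ of $u'$. On the way $G\ge0$ and $v$ does not decrease, by the equations for $G$ and $J_v$. The point $x_1$ exists, because $v(\infty)=0$ and $u'(0)=0$, and $F(x_1)\le0$. Write $U(x_i)=(u_i,v_i)$. Then $F(u_1,v_0)\le F(u_1,v_1)\le0$ and $G(u_1,v_0)\ge G(u_0,v_0)\ge0$, so \eqref{V2} gives
\[
V(u_1,v_0)\ge0 .
\]
If $x_1>x_0$, then on $[x_0,x_1]$
\[
(\tfrac12v'^2)'\le v'\,\partial_vV(u,v)\le v'\,\partial_vV(u_1,v),
\]
and integration gives $E(x_1)\le-V(u_1,v_0)\le0$. If $x_1<x_0$, then $u'\le0$ on $[x_1,x_0]$, so
\[
(\tfrac12u'^2)'\le u'\,\partial_uV(u,v)\le u'\,\partial_uV(u,v_0),
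\]
and integration gives $E(x_0)\le-V(u_1,v_0)\le0$. Both contradict $E>0$.

\emph{Step 3.} By Step 2 every critical point of $v$ is a strict local maximum of $|v|$. So the half-line splits into $2n+1$ intervals on which $\sigma$ is monotone. On each of them use $F'=2auJ_u/x^2+\sigma'$ and $J_u'=x^2uF$. If $\sigma$ increases, $u$ cannot decrease after a local minimum. If $\sigma$ decreases, $u$ cannot increase after a local maximum. Thus $u$ has at most three monotone pieces in each interval. Finally,
\[
E(x)=2\int_x^\infty\frac{|U'|^2}{x'}\,dx'\le\frac2x\sup|U'|\int_x^\infty|U'|\,dx'\le\frac{C(n+1)}x .\qedhere
\]
\end{proof}

\section{Construction of the solutions}

Fix $n$ and $0<t_1<t_2$. The parameter $t=v(0)/u(0)=f(0)/\phi(0)$ is unchanged by rescaling. We first work in a ball. An \emph{$R$-solution} is a solution of \eqref{sys} on $[0,R]$ with $0<u\le1$, $b\sigma\le\omega$, $U(R)=U_\infty$, $v(0)>0$, and exactly $n$ zeros of $v$ in $(0,R)$. It satisfies $E\ge E(R)\ge0$.

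\begin{lemma}\label{ball}
There is $\Lambda$ such that for every $R\ge1$ there is a connected family of $R$-solutions with $\omega\le\Lambda$ and $t\in[t_1,t_2]$ which meets both $t=t_1$ and $t=t_2$.
\end{lemma}

\begin{proof}
For $\alpha\in[0,1]$, $\omega\geq0$ and $\Gamma>0$ consider the truncated problem
\[
\Delta u=u_+\left[\bar\sigma+a(\bar u^2-1)\right],\qquad \Delta y=y\left[\bar u^2+b\bar\sigma-\omega\right],\qquad u(0)=\alpha,\quad y(0)=1,
\]
where $u_+=\max(u,0)$, $\bar u=\min(|u|,1)$, $v=t\alpha y$ and $\bar\sigma=\min(v^2,\Gamma)$. Its solutions are global and depend continuously on $(t,\alpha,\omega)$. Define a continuous angle by $\tan\theta=y/y'$, $\theta(0)=\pi/2$. It crosses multiples of $\pi$ only upward.

In the variable $\xi=\sqrt\omega\,x$ we have
\[
|\Delta_\xi y+y|\le\omega^{-1}|y|(1+bt_2^2y^2).
\]
So as $\omega\to\infty$, $y\to\sin\xi/\xi$ on $[0,(n+2)\pi]$, uniformly in $\alpha,t,\Gamma$. Choose $\Lambda$ so that for $\omega=\Lambda$ the function $y$ has at least $n+1$ zeros in $0<x<1$. Then choose $\Gamma>\Lambda/b$.

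On the rectangle $(\alpha,\omega)\in[0,1]\times[0,\Lambda]$ define
\[
\Phi_t=\bigl(u(R)-1,\ \theta(R)-(n+1)\pi\bigr).
\]
For $\alpha=0$ we have $u\equiv0$. For $\alpha=1$ the function $x^2u'$ becomes and stays positive, so $u(R)>1$. For $\omega=0$ we have $y\ge1$, so $\theta(R)<\pi$. For $\omega=\Lambda$ we have $\theta(R)>(n+1)\pi$. Hence $\Phi_t$ has no zeros on the boundary, and its degree is $1$ for all $t\in[t_1,t_2]$. By the Leray--Schauder continuation theorem \cite{LS}, the zero set of such a family contains a connected subset meeting $t=t_1$ and $t=t_2$.

At a zero the truncations are inactive. If $u$ reached $0$ it would stay nonpositive, so $u>0$. Where $u>1$ we have $\Delta u\ge0$, so $u\le1$ by the maximum principle. At the maximum of $|v|$ we have $b\bar\sigma\le\omega<b\Gamma$, so $b\sigma\le\omega$. Thus every zero gives an $R$-solution.
\end{proof}

\subsection{The passage to infinite radius}

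\begin{lemma}\label{limit}
Let $U_j$ be $R_j$-solutions with $R_j\to\infty$, $t\in[t_1,t_2]$ and $\omega_j\le\Lambda$. Then a subsequence converges, together with its parameters, to an $n$-bubble.
\end{lemma}

\begin{proof}
Along a subsequence the parameters and central values converge. So $U_j\to U$ in $C^1$ on bounded intervals, and $U$ is admissible. Since $V(U(0))\le0<V(0,0)$, we have $u(0),v(0)>0$. Simple zeros persist under perturbation, so $v$ has at most $n$ zeros. By Lemma~\ref{inf}(iii), $U$ is a bubble and $\omega<1$.

It remains to show that no zero escapes to infinity. Choose $\delta>0$ such that, for large $j$, $V\ge c_1|U-U_\infty|^2$ with a fixed $c_1>0$, and $G>0$, in the disc $|U-U_\infty|\le2\delta$. Let $x_0$ be large. For large $j$ we then have $|U_j(x_0)-U_\infty|<\delta$ and $x_0^3E_j(x_0)<1$. While $U_j$ stays in the disc, \eqref{E} gives
\[
(x^3E_j)'\le-\sqrt{6c_1}\,x_0^2\,|U_j-U_\infty|\,|U_j'| .
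\]
If $U_j$ reached the boundary of the disc, $x^3E_j$ would fall below $1-\sqrt{6c_1}\,x_0^2\delta^2$. This is negative for large $x_0$, contrary to $E_j\ge0$.

So $G>0$ on $[x_0,R_j]$. Since $v_j(R_j)=0$, the function $v_j$ has no other zero there. All $n$ zeros therefore lie in $(0,x_0)$. They cannot merge, because the zeros of $v$ are simple.
\end{proof}

\begin{proof}[Sufficiency in Theorem~\ref{T1}(b)]
Lemmas~\ref{ball} and~\ref{limit} give an $n$-bubble with $t=f(0)/\phi(0)$. Put $m=\phi(0)/u(0)$ and $\mu=m\sqrt{\omega/\lambda_2}$.
\end{proof}

\begin{proof}[Sufficiency in Theorem~\ref{T1}(a)]
Fix $\omega_*\in(\sqrt{ab},1)$. For any bubble, $V(U(0))<0$ and \eqref{V3} give
\begin{equation}\label{t}
t^2>\sigma(0)>2a\eps .
\end{equation}
So for small $t_1$ all $n$-bubbles with $t=t_1$ have $\omega>\omega_*$.

Next, $t$ is bounded on the set of $n$-bubbles with $\omega\ge\omega_*$. Otherwise $u(0)\to0$ along a sequence, and a subsequence converges to an admissible solution with $u\equiv0$ and $\omega\ge\omega_*$. In Lemma~\ref{inf}(i) we must then have $P=P_\pm$, so $E(\infty)=p>0$. This contradicts \eqref{Eb}, which survives in the limit. So for large $t_2$ all $n$-bubbles with $t=t_2$ have $\omega<\omega_*$.

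By Lemma~\ref{limit}, these two strict inequalities also hold for the $R$-solutions of Lemma~\ref{ball} once $R$ is large. The connected family therefore contains an $R$-solution with $\omega=\omega_*$. Let $R\to\infty$ and apply Lemma~\ref{limit} again.
\end{proof}

\section{The properties of the solutions}

With the normalization of Ref.~\cite{D03}, where $g$ is the gauge coupling, the glueball mass is
\[
W=\frac{4\pi m}{g^2}\int_0^\infty x^2\left(|U'|^2+2V\right)dx .
\]
Put $T=\int_0^\infty x^2|U'|^2dx$. Integration of \eqref{E} gives
\begin{equation}\label{vir}
\int_0^\infty x^2V\,dx=-\frac T6,\qquad \int_0^\infty x^2E\,dx=\frac{2T}3,\qquad W=\frac{8\pi m}{3g^2}\,T .
\end{equation}
From \eqref{sys}, \eqref{V2} and \eqref{E} we also get
\begin{equation}\label{sum}
\left[x^2\left(vv'-\frac{su'}u\right)+\frac43x^3E\right]'=x^2\left[\frac13|U'|^2+\frac{u'^2}{u^2}-\eps\sigma\right].
\end{equation}

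Let $Q_n$ be the regular solution of $\Delta Q-Q+Q^3=0$ in three dimensions with $Q(0)>0$, $Q(\infty)=0$ and exactly $n$ zeros. It exists and is unique: see \cite{Cof} for $n=0$ and \cite[Theorem~1]{Tang} for $n\ge1$.

\begin{theorem}\label{T2}
There are $c,C>0$, depending only on $\lambda_1,\lambda_2$, such that for all $n\geq0$ and all $m,\mu$ obeying \eqref{win}, every $n$-bubble satisfies
\begin{equation}\label{mass}
c\le \frac{g^2W}{m}\cdot\frac{\left(\omega-\sqrt{\lambda_1\lambda_2}\right)^2}{(n+1)^3\sqrt{1-\omega}}\le C .
\end{equation}
For fixed $n,\lambda_1,\lambda_2$ and $\omega\to1$, every family of $n$-bubbles satisfies
\begin{equation}\label{asym}
\frac{g^2W}{m\sqrt{1-\omega}}\longrightarrow\frac{8\pi\lambda_1}{1-\lambda_1\lambda_2}\int_0^\infty\xi^2Q_n^2\,d\xi .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{appB}. By \eqref{asym}, near the upper edge of the window the mass ratios $W_n/W_0$ tend to pure numbers which do not depend on the couplings.

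Ref.~\cite{D03} also asks about stability. This is settled by a standard argument \cite{Der}, which we recall. The fluctuation operator $\mathcal H=-\Delta+D^2V(U)$ satisfies $\mathcal HU'=-2U'/x^2$, so its quadratic form is negative on $U'$. Its essential spectrum is positive, because $D^2V(U_\infty)=\mathrm{diag}(2a,\eps)$. Hence it has a negative eigenvalue, and every bubble is linearly unstable as a static solution of $\partial_t^2U=\Delta U-\nabla V$.

\section{Physical discussion and conclusions}

The model has either no bubble or an infinite tower of them, with masses growing as $(n+1)^3$. The conclusion of Ref.~\cite{D10} that there is only one regular solution therefore cannot be maintained once nodes are allowed. A mass gap does survive: for fixed parameters, \eqref{mass} bounds the masses of all bubbles away from zero. The published solutions lie inside the window \eqref{win}. The one of Ref.~\cite{D03} has $\omega\approx0.85$ with $\sqrt{\lambda_1\lambda_2}\approx0.32$, and the one of Ref.~\cite{DF16} has $\omega\approx0.98$ with $\sqrt{\lambda_1\lambda_2}\approx0.42$.

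In Ref.~\cite{DF16} solutions of a second type, with $(\phi,f)\to(0,\mu)$, were sought and not found. Equations \eqref{phys} are invariant under $(\phi,\lambda_1,m)\leftrightarrow(f,\lambda_2,\mu)$. So by Theorem~\ref{T1}(b) such solutions exist, for all positive central values, whenever $\lambda_1\lambda_2<1$. By part (a) the two types of bubble never occur for the same eigenvalues: the first needs $\lambda_1m^4<\lambda_2\mu^4$ and the second needs the opposite inequality.

Equations \eqref{phys} are also the profile equations of the Friedberg--Lee--Sirlin model \cite{FLS} with a quartic self-interaction of the complex field, where $\lambda_2\mu^2$ is the squared frequency. Theorem~\ref{T1} gives radially excited Q-balls of that model with any number of nodes at every allowed frequency.

Our results concern equations \eqref{phys} and do not test their approximate derivation from Yang--Mills theory. We have not proved that the $n$-bubble is unique. Theorem~\ref{T2} does not need this, since it holds for all $n$-bubbles. The best constants in \eqref{mass} also remain open.

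\appendix
\section{The behaviour at infinity}\label{appA}

We prove Lemma~\ref{inf}, using three elementary facts.

First, if $x$ lies in a unit interval $I\subset[1,\infty)$, then
\begin{equation}\label{A1}
|\nabla V(U(x))|^2\le C\int_I|U'|^2 .
\end{equation}
Indeed, for a bump function $\chi$ on $I$ with integral $1$ we have $\int\chi\nabla V(U)=\int(2\chi/x-\chi')U'$, and the oscillation of $\nabla V(U)$ on $I$ is at most $C\int_I|U'|$.

Second, for $\sqrt{ab}\le\omega\le1$, $0\le u\le\frac12$ and $b\sigma\le\omega$,
\begin{equation}\label{A2}
|V|+|\nabla V|^2\ge cp .
\end{equation}
The Hessian at $P_\pm$ is $\mathrm{diag}(\omega/b-a,\,2\omega)\ge c$. So $|\nabla V|^2\ge c(V+p)\ge0$ in a fixed neighbourhood of $P_\pm$, which gives \eqref{A2} there. Elsewhere $V$ and $\nabla V$ have no common zero, and compactness applies.

Third, let $h$ be bounded, with $\Delta h\ge\kappa^2h$ wherever $h>0$ and $x>x_0\ge0$. Then
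\begin{equation}\label{A3}
xh(x)\le x_0h(x_0)_+\,e^{-\kappa(x-x_0)}\qquad(x\ge x_0).
\end{equation}
This holds because, for any $\delta>0$, the left side minus the right side minus $\delta e^{\kappa x}$ cannot have a positive maximum.

\emph{Proof of (i).} By \eqref{E}, $\int_1^\infty|U'|^2dx/x<\infty$. So for each $k$ there is an interval of length $k$ in $[k,\infty)$ on which $\int|U'|^2\le k^{-2}$. The oscillation of $U$ on it is at most $k^{-1/2}$. Along a subsequence $U\to P$ on these intervals, and $\nabla V(P)=0$ by \eqref{A1}. Evaluating $E$ where $|U'|$ is smallest gives $E(\infty)=-V(P)$.

\emph{Proof of (ii).} Put $\ell=\eps^{-1/2}$, $I=[x,x+\ell]$ with $x\ge x_0$, and $D=\int_I|U'|^2$. We claim that
\begin{equation}\label{A4}
D\ge2\ell E(x+\ell).
\end{equation}
If $V\ge0$ on $I$, this follows from $|U'|^2=2E+2V$. Otherwise $-c_0\eps^2p\le V<0$ at some $x_1\in I$. It suffices to show that then $D\ge c\eps^{3/2}p$ with $c$ independent of small $c_0$, since $2\ell E\le2c_0\eps^{3/2}p$.

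If $u(x_1)\le\frac12$, then \eqref{A1} and \eqref{A2} give $D\ge cp$.

Let $u(x_1)>\frac12$ and, say, $v(x_1)\geq0$. By \eqref{V3}, $(1-ab)\sigma(x_1)>2a\eps$. Suppose $D\le\delta\eps^{3/2}$ with $\delta$ small. The oscillation of $U$ on $I$ is at most $(\delta\eps)^{1/2}$, so $u\ge\frac14$ and $(1-ab)\sigma\ge\frac32a\eps$ on $I$. By \eqref{FG},
\[
(vu'-auv')'+\frac2x(vu'-auv')-(1-a)u'v'=uv(F-aG)\ge c\eps^{3/2}.
\]
Multiply by a function $0\le\chi\le1$ which vanishes at the ends of $I$ and has $\int\chi\ge\ell/2$, $|\chi'|\le C/\ell$. Integrating and using $x\ge\ell$, we get
\[
c\eps\le C\ell^{-1/2}D^{1/2}+CD\le C(\delta^{1/2}+\delta)\eps .
\]
This is false for small $\delta$, and \eqref{A4} follows.

By \eqref{E} and \eqref{A4}, $(x+5\ell)E(x+\ell)\le(x+\ell)E(x)$. So $E(x)\prod_{k=1}^4(x+k\ell)$ does not increase under $x\to x+\ell$. This proves (ii).

\emph{Proof of (iii).} We have $u>0$ by uniqueness for its linear equation. The solution is not constant, since critical points with $uv\ne0$ have $V>0$. Hence
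\[
V(U(0))=-E(0)<-E(\infty)=V(P)\le0 .
\]
So $\min V<0$ and $P$ is not a global minimum. This means that $\omega>\sqrt{ab}$, $P=U_\infty$ and $E(\infty)=0$. If $\omega>1$, then $G\le\eps/2<0$ on arbitrarily long intervals, and $v$ has infinitely many zeros. So $\omega\le1$.

Suppose $\omega=1$. For $b\le k<1/a$ put $h_k=u^2+k\sigma-1$. Then $F=ah_k+(1-ak)\sigma$ and $G=h_k-(k-b)\sigma$, so
\[
\tfrac12\Delta h_k\ge u^2F+k\sigma G=(au^2+k\sigma)h_k+\sigma\left[(1-ak)u^2-k(k-b)\sigma\right].
\]
Where $h_k>0$ we have $au^2+k\sigma\ge\min(a,1)$. Taking $k=b$ and $x_0=0$ in \eqref{A3} gives $G\le0$.

For large $x$ we may assume $v>0$. Then $y=xv$ is positive and concave, hence nondecreasing, and $y/x$ converges. By (i) the limit is $0$. Thus $v\to0$ and $v\ge c'/x$ for some $c'>0$. Now fix $k\in(b,1/a)$. For large $x$ the square bracket is positive where $h_k>0$, so the positive part of $h_k$ decays exponentially by \eqref{A3}. Therefore $-G\ge\gamma\sigma$ for large $x$, with $\gamma=(k-b)/2$. This gives $-y''\ge\gamma y^3/x^2$, and integration from $x$ to $\infty$ gives $y'\ge\gamma y^3/x$. Then $(y^{-2})'\le-2\gamma/x$, which is impossible.

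So \eqref{win} holds. By (ii), $E=O(x^{-4})$. Then \eqref{E} gives $T<\infty$, so $U'$ is integrable and $U\to U_\infty$. Since $D^2V(U_\infty)$ is positive, \eqref{A3} applies to $h=|U-U_\infty|^2$. This gives exponential decay of $U-U_\infty$, and by the equation also of $U'$. \qed

\section{The mass estimates}\label{appB}

We prove Theorem~\ref{T2}. Put $N=n+1$. The quantity $p$ is comparable to $\omega-\sqrt{ab}$, so by \eqref{vir} the bounds \eqref{mass} say that $T$ is comparable to $N^3\sqrt\eps/p^2$. We split the window at a point $\omega_1\ge(1+\sqrt{ab})/2$, which is fixed in Section~\ref{B2} and depends only on $a,b$. The zeros of $v$ divide $(0,\infty)$ into $N$ \emph{nodal intervals}.

\subsection{The range $\omega\le\omega_1$}

Here $\eps\ge c$. By \eqref{Eb}, Lemma~\ref{inf}(ii) applies at $x_0=CN/p$. Hence
\[
T=\frac32\int_0^\infty x^2E\,dx\le CNx_0^2+Cpx_0^3\le CN^3/p^2 .
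\]

For the lower bound we show that $\int_I|U'|^2\ge c$ on every nodal interval $I$. In the strip $\sigma\le a\eps$, \eqref{V3} gives $4aV\ge F^2+a\eps\sigma$, so $V\ge c(s^2+\sigma)$. Recall that $|U'|^2\ge2V$.

If $\max_I\sigma\ge a\eps$, the solution crosses the strip within $I$, and $\int_I|U'|^2\ge\int\sqrt{2V}\,|v'|\,dx\ge c$, the last integral being taken over the crossing. Otherwise consider the maximum of $|v|$ on $I$. There $G<0$, so $s>\eps$ and $|U'|\ge c$. The interval has length at least $\pi$ by Sturm comparison, since $G\ge-1$, and $|U''|\le C$. So again $\int_I|U'|^2\ge c$.

H\"older's inequality and $E(0)\le p$ now give
\[
cN\le\int_0^\infty|U'|^2dx\le T^{1/3}\left(\int_0^\infty\frac{|U'|^2}x\,dx\right)^{2/3}\le T^{1/3}(p/2)^{2/3}.
\]

\subsection{The upper bound for $\omega\ge\omega_1$}\label{B2}

Now $p\ge c$. We have
\begin{equation}\label{B1}
F^2\le C\left(|V|+|\nabla V|^2\right).
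\end{equation}
For $u\ge\frac12$ this follows from $\partial_uV=uF$, and for $u\le\frac12$ from \eqref{A2}.

For $x\ge2$ put $A=E(x/2)^{1/4}+\sqrt\eps$. We claim that
\begin{equation}\label{B2a}
s+\sigma+|U'|\le CA^2\qquad\text{on }[x,\infty).
\end{equation}
By \eqref{E}, $\int_{x/2}^x|U'|^2\le xE(x/2)/2$. So some unit interval in $[x/2,x]$ has $\int|U'|^2\le2E(x/2)$. Using \eqref{A1} and $|V|\le E+\frac12|U'|^2$, we find a point $x_*$ in it where $|V|+|\nabla V|^2\le CA^4$. By \eqref{B1}, \eqref{V3} and $as=\sigma-F$, we have $s+\sigma\le CA^2$ at $x_*$.

At any later local minimum of $u$ we have $F\ge0$ and, by Lemma~\ref{shape}, $G<0$. Thus $b\sigma\le s\le\sigma/a$. Then \eqref{V2} and \eqref{FG} give
\[
-4E\le4V\le-b\sigma(F-aG)+\eps\sigma=-b(1-ab)\sigma^2+(1+ab)\eps\sigma ,
\]
so $s\le\sigma/a\le CA^2$ there. Hence $s\le CA^2$ on $[x_*,\infty)$. At every maximum of $\sigma$ we have $G<0$, so $b\sigma<s$, and the same bound holds for $\sigma$. Finally $|U'|^2=2E+2V\le CA^4$. This proves \eqref{B2a}.

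By Lemma~\ref{shape} and \eqref{B2a}, the total variation of $U$ on $[x,\infty)$ is at most $CNA$. As in the proof of \eqref{Eb}, and by Young's inequality,
\[
E(x)\le\frac{CNA^3}x\le\frac{E(x/2)}{32}+CB(x),\qquad B(x)=\frac{N^4}{x^4}+\frac{N\eps^{3/2}}x .
\]
The supremum of $E/B$ is finite by \eqref{Eb}. Also $E\le CB$ for $x\le2$, and $B(x/2)\le16B(x)$. Therefore $E\le CB$ everywhere.

Put $R=C_1N/\sqrt\eps$, with $C_1$ so large that $E(R/2)\le c_0\eps^2p$. By \eqref{E} and Lemma~\ref{inf}(ii),
\[
\int_R^\infty x^2|U'|^2dx=\frac12R^3E(R)+\frac32\int_R^\infty x^2E\,dx\le C\eps^2R^3 .
\]
By \eqref{B2a}, $s+\sigma+|U'|\le C\eps$ at $R$. We fix $\omega_1$ so close to $1$ that this implies $u(R)\ge\frac12$. Integrating \eqref{sum} over $[0,R]$ then gives
\[
T\le3\eps\int_0^Rx^2\sigma\,dx+C\eps^2R^3 .
\]
By \eqref{B2a}, $\sigma(x)\le C(\sqrt{E(x/2)}+\eps)$ for $x\ge2$. The Cauchy--Schwarz inequality and \eqref{vir} yield
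\[
T\le C\eps R^{3/2}T^{1/2}+C\eps+C\eps^2R^3 .
\]
Since $\eps\le\eps^2R^3$, we conclude that $T\le C\eps^2R^3\le CN^3\sqrt\eps$.

\subsection{The lower bound for $\omega\ge\omega_1$}

Integration by parts gives $\int x^2|\nabla V|^2=-\int x^2\,U'\cdot D^2V\,U'\le CT$. Also $\int x^2|V|\le CT$ by \eqref{vir}. So $\int x^2F^2\le CT$ by \eqref{B1}. From \eqref{V3} and \eqref{FG},
\[
(1-ab)\sigma^2=2\sigma(F-aG)-F^2+4aV .
\]
Since $\int x^2\sigma G=-\int x^2v'^2$, this gives $\int x^2\sigma^2\le CT$. Using $as=\sigma-F$ and \eqref{V3} once more, we obtain
\begin{equation}\label{B3}
\int_0^\infty x^2\left(F^2+\sigma^2+s^2+\eps\sigma\right)dx\le CT .
\end{equation}

Let $I=(z,z')$ be a nodal interval and $L=z'-z$. Put $y=xv$, $K_I=\int_Ix^2s^2$ and $q=\int_I(y'^2+\eps y^2)$. The equation $y''=Gy$ gives $q\le\int_Isy^2$, hence
\[
q^2\le K_I\int_I\frac{y^4}{x^2}\,dx .
\]
We have $y^2\le q/\sqrt\eps$ and $\int_Iy^2\le q/\eps$, and Hardy's inequality gives $\int_Iy^2/x^2\le4q$. If $z'<\infty$, then also $y^2/x\le q(x-z)/x\le qL/z'$. Therefore
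\begin{equation}\label{B4}
K_I\ge\frac{\sqrt\eps}4,\qquad K_I\ge z^2\eps^{3/2},\qquad K_I\ge\frac{z'^2}{L^3}\quad(z'<\infty).
\end{equation}

Write $K=\sum_IK_I=\kappa^3\sqrt\eps$ and put $Z=\kappa/\sqrt\eps$. The first inequality in \eqref{B4} gives $\kappa^3\ge\frac14$. By the second, at most $\kappa$ intervals have $z\ge Z$. By the third and H\"older's inequality, the number of intervals with $z'\le Z$ is at most
\[
\sum K_I^{1/4}\left(Lz'^{-2/3}\right)^{3/4}\le K^{1/4}\left(3Z^{1/3}\right)^{3/4}=3^{3/4}\kappa .
\]
At most one interval remains. Thus $N\le C\kappa$, and \eqref{B3} gives $T\ge cK\ge cN^3\sqrt\eps$. This completes the proof of \eqref{mass}.

\subsection{The limit $\omega\to1$}

Fix $n$ and take any sequence of $n$-bubbles with $\eps\to0$. Regard $w=v/\sqrt\eps$, $\hat F=F/\eps$ and $\hat s=s/\eps$ as radial functions of $\xi=\sqrt\eps\,x$ in $\mathbb R^3$. By \eqref{B3} and $T\le CN^3\sqrt\eps$, the function $w$ is bounded in $H^1$, and $\hat F,\hat s$ are bounded in $L^2$. By \eqref{FG},
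\begin{equation}\label{B5}
-\Delta_\xi w+w=\frac{1-ab}a\,w^3-\frac1a\,\hat Fw .
\end{equation}
Radial $H^1(\mathbb R^3)$ embeds compactly in $L^4$ \cite{Str}. So along a subsequence $w\to w_*$ weakly in $H^1$ and strongly in $L^4$.

Since $0\le1-u\le\eps\hat s$, we have $1-u\to0$ in $L^2$. Hence $\hat F=\Delta_\xi(u-1)+(1-u)\hat F$ tends to zero in distributions, and so weakly in $L^2$. Multiplying the equation for $u$ by $u-1/u$ gives
\[
0\le\eps^{-1/2}\int_0^\infty x^2\left(1+u^{-2}\right)u'^2dx=\frac1a\int_0^\infty\xi^2\left(w^2\hat F-\hat F^2\right)d\xi .
\]
The term with $w^2\hat F$ tends to zero. So $\hat F\to0$ strongly in $L^2$, and the integral containing $u'$ tends to zero as well. The right side of \eqref{B5} now converges in $L^{4/3}$. Therefore $w\to w_*$ in $H^1$, and
\[
-\Delta w_*+w_*=\frac{1-ab}a\,w_*^3 .
\]

By \eqref{B4}, every nodal interval has $\int_I\xi^2\hat s^2d\xi\ge\frac14$, while $\hat s=(w^2-\hat F)/a\to w_*^2/a$ in $L^2$. So $w_*\not\equiv0$, and no nodal interval shrinks to a point or escapes to infinity. Along a subsequence the zeros converge to $n$ distinct points of $(0,\infty)$. The function $w_*$ changes sign exactly at these points, and its zeros are simple. By uniqueness, $w_*=\sqrt{a/(1-ab)}\,Q_n$.

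Finally, integration of \eqref{sum} over the half-line gives
\[
\frac T{3\sqrt\eps}=\int_0^\infty\xi^2w^2d\xi-\eps^{-1/2}\int_0^\infty x^2\frac{u'^2}{u^2}\,dx\longrightarrow\frac a{1-ab}\int_0^\infty\xi^2Q_n^2\,d\xi .
\]
The limit does not depend on the subsequence, and \eqref{asym} follows from \eqref{vir}. \qed

\end{document}
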